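\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoreme}{Théorème}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\title{Periodic modules and the density of the push-down functor.\\[2mm]
\large Modules périodiques et densité du foncteur de rabaissement.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

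\begin{abstract}
Let $R\to A$ be a Galois covering, with torsion-free group, of a finite dimensional algebra over an algebraically closed field. We show that every finite dimensional $A$-module comes from $R$ if and only if, for each $w$, there is a bound on the dimension of the indecomposable $R$-modules having dimension at most $w$ at every vertex. When this fails, $R$ has an indecomposable module which is periodic under an infinite cyclic group, and a whole one-parameter family of $A$-modules does not come from $R$. Nothing is assumed on the representation type or on the characteristic.

\medskip
\noindent\textbf{Résumé.}
Soit $R\to A$ un revêtement galoisien, de groupe sans torsion, d'une algèbre de dimension finie sur un corps algébriquement clos. Nous montrons que tout $A$-module de dimension finie provient de $R$ si et seulement si, pour chaque $w$, les $R$-modules indécomposables de dimension au plus $w$ en chaque sommet sont de dimension bornée. Sinon, $R$ possède un module indécomposable périodique sous un groupe cyclique infini, et toute une famille à un paramètre de $A$-modules ne provient pas de $R$.
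\end{abstract}

\section*{Version française abrégée}

On construit le revêtement associé à un groupe fondamental dans l'espoir d'y retrouver tous les modules de l'algèbre. Nous déterminons quand cet espoir est fondé. Appelons \emph{largeur} d'un $R$-module la borne supérieure de ses dimensions aux sommets. Un module indécomposable est dit \emph{périodique} si son stabilisateur est cyclique infini et n'a qu'un nombre fini d'orbites dans son support.

\begin{theoreme}
Pour un revêtement galoisien connexe $R\to A$ de groupe sans torsion, les conditions suivantes sont équivalentes : a) le foncteur de rabaissement est dense ; b) à largeur bornée, les $R$-modules indécomposables de dimension finie sont de dimension bornée ; c) tout $R$-module indécomposable de largeur finie est de dimension finie ; d) il n'existe aucun $R$-module périodique.
\end{theoreme}

Le point essentiel est de fabriquer un module périodique à partir de grands modules de largeur bornée. Nous découpons ceux-ci en ôtant une partie de leur socle. Un argument de transport de masse montre qu'en la plupart des sommets les morceaux obtenus se recollent à l'un des membres d'une liste finie de modules. Cette liste forme les sommets d'un carquois $\Gamma$ sans puits, et un cycle orienté de $\Gamma$ fournit le module cherché.

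\section{Introduction}

Let $A$ be a basic connected finite dimensional algebra over an algebraically closed field $k$. A presentation of $A$ has a fundamental group and a Galois covering with that group \cite{MP}. Le Meur found conditions under which one of these coverings dominates all the others \cite{LM1,LM2}. Such coverings are built in order to compute modules. A Galois covering $F\colon R\to A$ comes with a push-down functor $F_\lambda$ between the categories of finite dimensional modules, and the covering accounts for all $A$-modules precisely when $F_\lambda$ is dense. The purpose of this text is to determine when this happens.

We denote by $G$ the group of the covering and assume throughout that:
\begin{enumerate}
\item[.] $R$ is a connected locally bounded $k$-category,
\item[.] $G$ is torsion-free.
\end{enumerate}
The \emph{width} of an $R$-module $M$ is $\sup_x\dim M(x)$. An indecomposable $R$-module is \emph{periodic} if its stabilizer in $G$ is infinite cyclic and has finitely many orbits on its support.

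\begin{theorem}\label{THM}
The following conditions are equivalent.
\begin{enumerate}
\item[a)] The push-down functor $F_\lambda$ is dense.
\item[b)] For every $w$, the finite dimensional indecomposable $R$-modules of width at most $w$ have bounded dimension.
\item[c)] Every indecomposable $R$-module of finite width is finite dimensional.
\item[d)] There is no periodic $R$-module.
\end{enumerate}
If they fail, there are pairwise non isomorphic indecomposable $A$-modules $N_\mu$ $(\mu\in k^*)$ of the same dimension, none of which lies in the image of $F_\lambda$.
\end{theorem}

In particular density is detected by cyclic subgroups, however complicated $G$ may be.

\begin{corollary}\label{COR}
The functor $F_\lambda$ is dense if and only if the push-down functor of $R\to R/C$ is dense for every cyclic subgroup $C$ of $G$.
\end{corollary}

Gabriel proved that $F_\lambda$ is dense when $R$ is locally representation-finite \cite{Ga}. Dowbor, Lenzing and Skowroński extended this to the case where $R$ is locally support-finite, that is, where the supports of the finite dimensional indecomposables have bounded size \cite{DLS}. For $G=\mathbb Z$ this is due to Gordon and Green \cite{GG}. See \cite{Pa} for a recent survey.

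The implications b)~$\Rightarrow$~c)~$\Rightarrow$~a)~$\Rightarrow$~d) belong to this circle of ideas (see \cite{DS}). The new one is d)~$\Rightarrow$~b): large modules of bounded width, however irregular, force the existence of a periodic module. The closest results known to us all restrict the representation type. Periodic lines are produced in the proof of the second Brauer--Thrall conjecture, for simply connected $R$ whose finite parts are representation-finite \cite{Ba,Bo}. They also govern the strongly simply connected coverings of polynomial growth \cite{Sk}. For tame $R$, the equivalence of a) and d) follows from the work of Dowbor \cite{Do} and of Drozd and Ovsienko \cite{DO}.

Whether the density of $F_\lambda$ forces $R$ to be locally support-finite is a question going back to \cite{GG}. Theorem~\ref{THM} proves this width by width. We do not obtain a bound on the supports which is independent of the width, so that question is not fully settled here (see Remark~\ref{open}).

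The proof borrows three ideas. These are the approximation of infinite modules by finite ones \cite{DS}, the gluing of incomparable modules along a simple one, as in the theory of subspace categories \cite{Ri}, and the mass transport principle for limits of finite graphs \cite{BS,AL}.

\section{Basic definitions and notations}

The objects of $R$ will be called vertices. The group $G$ acts freely on them, and we fix a finite set $D$ of orbit representatives. Two vertices are adjacent if there is a non zero morphism between them in one direction or the other. We write $N_r(x)$ for the \textbf{ball} of radius $r$ around $x$ in the resulting connected graph. Balls are finite, and we set $b=\max_x|N_1(x)|$.

The morphism spaces of $R$ have bases permuted by $G$. We fix a countable algebraically closed subfield $k_0\subseteq k$ containing the corresponding structure constants. In Sections 2 and 3 the scalars may be extended to any algebraically closed field $K\supseteq k$. An element $\sigma\in\Aut(K/k_0)$ then transforms a module $M$, given by matrices, into a module $\sigma M$.

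A \textbf{module} is a linear functor from $R$ to finite dimensional vector spaces. It is \textbf{finite} if its support is finite, and \textbf{infinite} otherwise. A module \textbf{on} a set $S$ of vertices is a module over the full subcategory $S$, and $M|_S$ denotes restriction. Summand means direct summand. We write ${}^gM=M\circ g^{-1}$. The stabilizer of $M$ is $\{g\in G: {}^gM\simeq M\}$.

Every module is a direct sum of indecomposable modules with local endomorphism rings, unique up to isomorphism \cite[\S 2]{DS}. If $Y$ is indecomposable and $f\in\End(Y)$, the decomposition into generalized eigenspaces shows that there is a unique \textbf{scalar} $c(f)$ such that $f-c(f)$ is nilpotent at every vertex. The map $c$ is the residue map of $\End(Y)$.

For a subgroup $H\leqslant G$, the finite dimensional $R/H$-modules are identified with the $H$-equivariant $R$-modules whose support consists of finitely many orbits. The push-down of a finite module $M$ is then $\bigoplus_{h\in H}{}^hM$. For finite $M$ it is both left and right adjoint to the functor forgetting the action \cite{Ga,DS}.

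Let $\Sigma_x$ be the simple module at $x$. We denote by $t_xM$ the largest submodule of $M$ supported on $\{x\}$, and we set
\[
M^x=M/t_xM .
\]
This construction is functorial, $t_xM$ depends only on $M|_{N_1(x)}$, and $t_x(M^x)=0$. We call $x$ a \textbf{socle vertex} of $M$ if $t_xM\neq0$. An element of $M(z)$ generates a submodule supported in $N_1(z)$. Hence a finite module $M$ has at least $|\supp M|/b$ socle vertices.

Two indecomposable modules $U$ and $U'$ are \textbf{linked} at $x$ if $U\oplus U'$ is isomorphic to a summand of $J^x$ for some indecomposable module $J$. We use the same word when $U$, $U'$ and $J$ are modules on a ball $N_r(x)$ with $r\geqslant2$.

A socle vertex $y$ of $M$ is \textbf{$p$-shallow} if every finite summand of $M^y$ vanishes outside $N_p(y)$. A \textbf{ray} is an infinite indecomposable module which has only finitely many $p$-shallow vertices for each $p$.

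\begin{example}
Let $A$ be the path algebra of the quiver with two vertices and three parallel arrows, and let $R$ be its universal cover. Thus $R$ is given by a tree and $G$ is free of rank two. Each subtree supports an indecomposable module of width one. A half-line gives a ray. A line gives a module which is not a ray, and which is periodic exactly when the line is the axis of an element of $G$. The whole tree gives an $A$-module outside the image of $F_\lambda$, with non cyclic stabilizer.
\end{example}

\section{Preliminary results}

We shall cut modules at socle vertices and glue the pieces in a new order. The first two lemmas allow this to be done inside finite balls.

\begin{lemma}\label{approx}
Let $Y$ be indecomposable and let $S$ be a finite set meeting $\supp Y$. Every sufficiently large finite set $S^+\supseteq S$ has the following properties.
\begin{enumerate}
\item[a)] Every endomorphism of $Y|_{S^+}$ agrees on $S$ with an endomorphism of $Y$.
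\item[b)] Let $M$ be a module on a set containing $S^+$, with $M|_{S^+}=Y|_{S^+}$. In any decomposition of $M$ into indecomposables, exactly one summand is non zero on $S$.
\end{enumerate}
Moreover, some finite indecomposable submodule of $Y$ agrees with $Y$ on $S$.
\end{lemma}

\begin{proof}
The space $\End(Y)$ is the limit of the countable inverse system of the finite dimensional spaces $\End(Y|_{S'})$. Such a system satisfies the Mittag-Leffler condition, whence a). By a), an idempotent of $M$ is either nilpotent on all of $S$ or invertible on all of $S$. It is therefore $0$ or $1$ there, whence b). For the last assertion, apply b) to the submodule generated by the $Y(z)$, $z\in S^+$.
\end{proof}

Suppose that $x$ is fixed and that $Y$ is non zero on $N_2(x)$. For large $r$ we write $Y[r]$ for the indecomposable summand of $Y|_{N_r(x)}$ which is non zero on $N_2(x)$.

\begin{lemma}\label{local}
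Let $x$ be a vertex, $r\geqslant2$, and $M$ a module.
\begin{enumerate}
\item[a)] A summand of $M|_{N_r(x)}$ which vanishes outside $N_{r-1}(x)$ extends by zero to a summand of $M$.
\item[b)] If $X$ is supported on $\{x\}$, the extensions of $M$ by $X$ are the same over $R$ and over $N_r(x)$. The space $\Ext^1(M,X)$ is finite dimensional, and is zero if $M$ vanishes on $N_1(x)$.
\item[c)] Assume $M$ is indecomposable and $t_xM\neq 0$. Then $\Ext^1(Y,\Sigma_x)\neq0$ for every non zero summand $Y$ of $M^x$. In particular $M^x$ is a sum of finitely many indecomposables.
\item[d)] If $Y$ and $Y'$ are linked at $x$, so are $Y[r]$ and $Y'[r]$ for all large $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The corresponding idempotent, extended by zero, is an endomorphism of $M$.

b) A cocycle assigns a linear map $M(y)\to X(x)$ to each morphism $y\to x$. The cocycle conditions concern composable pairs $y'\to y\to x$, and the coboundaries come from the linear maps $M(x)\to X(x)$. All this takes place in $N_2(x)$.

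c) Otherwise $\Ext^1(Y,t_xM)=0$, and $Y$ is a proper summand of $M$. So every summand is non zero on $N_1(x)$, by b).

d) Let $J$ be indecomposable, with $Y\oplus Y'$ a summand of $J^x$. Then $t_xJ\ne0$, and $Y,Y'$ are non zero on $N_1(x)$. For large $r$ we have $J^x|_{N_r(x)}\simeq J[r]^x\oplus J'$, where $J'$ vanishes on $N_2(x)$. By the Krull--Schmidt theorem, $Y[r]\oplus Y'[r]$ is a summand of $J[r]^x$.
\end{proof}

The next lemma contains the easy implications of Theorem~\ref{THM}. Its arguments are those of \cite{DS}.

\begin{lemma}\label{easy}
\begin{enumerate}
\item[a)] Assume that every indecomposable module of finite width is finite. Then the push-down functor of $R\to R/H$ is dense for every $H\leqslant G$.
\item[b)] Let $B$ be a periodic module with stabilizer $C$. Then the push-down functor of $R\to R/C$ is not dense, and there are $A$-modules $N_\mu$ as in Theorem~\ref{THM}.
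\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $N$ be a finite dimensional indecomposable $R/H$-module. As an $R$-module it has finite width, hence it has a finite indecomposable summand $M$. Let $\overline M$ be the push-down of $M$. By adjunction we get morphisms $\overline M\to N\to\overline M$. Their composite lies in $\End(\overline M)=\bigoplus_h\Hom(M,{}^hM)$, and its component at $h=1$ is the identity. Since $G$ is torsion-free, ${}^hM\not\simeq M$ for $h\neq1$. By the Harada--Sai lemma the sum of the other components is nilpotent. Thus $N\simeq\overline M$.

b) Let $\gamma$ generate $C$ and let $\theta\colon{}^\gamma B\to B$ be an isomorphism. For $\mu\in k^*$, the isomorphism $\mu\theta$ makes $B$ a finite dimensional $R/C$-module. Let $N_\mu$ be the induced $G$-equivariant module. Its underlying $R$-module is $\bigoplus_{g\in G/C}{}^gB$. Neither $B$ nor $N_\mu$ is a push-down of a finite module, because $B$ is infinite and indecomposable.

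The summands ${}^gB$ are pairwise non isomorphic and are permuted transitively by $G$, so $N_\mu$ is indecomposable. For the same reason, the component $f\colon B\to B$ of an isomorphism $N_\mu\to N_{\mu'}$ is invertible. It satisfies $\mu f=\mu'\,\theta\,({}^\gamma f)\,\theta^{-1}$. Taking scalars gives $\mu=\mu'$.
\end{proof}

We now describe the pieces out of which a periodic module will be made. A \textbf{germ} $\ell$ consists of a vertex $x_\ell$, a ball $S_\ell$ of radius at least $2$ around $x_\ell$, and an indecomposable module $U_\ell$ on $S_\ell$. A \textbf{segment} from $\ell$ to $\ell'$ with \textbf{shift} $g\in G$ is a finite indecomposable module $Z$ such that:
\begin{enumerate}
\item[.] $S_\ell\cap gS_{\ell'}=\emptyset$, and neither $x_\ell$ nor $gx_{\ell'}$ is a socle vertex of $Z$,
\item[.] $U_\ell$ is isomorphic to a summand of $Z|_{S_\ell}$,
\item[.] some indecomposable summand of $Z|_{gS_{\ell'}}$ is linked with ${}^gU_{\ell'}$ at $gx_{\ell'}$.
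\end{enumerate}

\begin{lemma}\label{closing}
Let $\ell_0,\ell_1,\ldots,\ell_m=\ell_0$ be germs. Assume that for $1\leqslant i\leqslant m$ there is a segment from $\ell_{i-1}$ to $\ell_i$ with shift $g_i$, and that $h=g_1\cdots g_m\neq1$. Then there is a periodic module.
\end{lemma}

\begin{proof}
We begin with an observation. Let a finite dimensional local algebra $\Lambda$, with residue map $c$, act by endomorphisms on a finite dimensional module $N$. Then $N$ has an \emph{adapted} decomposition into indecomposables, that is, one in which all the diagonal components of each $f\in\Lambda$ have scalar $c(f)$. Indeed, write $N=\bigoplus_UU\otimes V_U$ with the $U$ indecomposable and pairwise non isomorphic. The algebra $\Lambda$ acts on the $V_U$ through $\End(N)/\operatorname{rad}\End(N)$, and it suffices to choose bases in which this action is triangular.

Extend the $\ell_i$ and $g_i$ periodically to $i\in\mathbb Z$. Define $a_0=1$ and $a_n=a_{n-1}g_n$, so that $a_{n+m}=ha_n$. Put $x_n=a_nx_{\ell_n}$ and $S_n=a_nS_{\ell_n}$. Let $Z_n$ be the translate by $a_n$ of the segment from $\ell_n$ to $\ell_{n+1}$. For each $n$ there are an indecomposable module $J_n$ on $S_n$ and decompositions
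\[
J_n^{x_n}=U_n\oplus U_n'\oplus H_n,\qquad Z_{n-1}|_{S_n}=U_n\oplus\cdots,\qquad Z_n|_{S_n}=U'_n\oplus\cdots
\]
with $U_n$ and $U'_n$ indecomposable. We take $U_n$ and $U_n'$ from decompositions adapted to $\End(J_n)$, $\End(Z_{n-1})$ and $\End(Z_n)$ respectively. We extend $H_n$ to a finite $R$-module by left Kan extension, and we set $X_n=t_{x_n}J_n$. All choices are made for one period and then translated by the powers of $h$.

Pull back a cocycle defining $J_n$ along the projections onto $U_n$ and $U_n'$. By Lemma~\ref{local}~b), this gives a cocycle of $Z_{n-1}\oplus Z_n\oplus H_n$ with values in $X_n$. Together these cocycles define an extension
\[
0\to\bigoplus_nX_n\to T\to\bigoplus_n(Z_n\oplus H_n)\to0 .
\]
As a family of vector spaces, $T$ is the direct sum of all the pieces. Since $h$ has infinite order, $T$ is a module of finite width. Moreover ${}^hT\simeq T$, and $\supp T$ consists of finitely many $\langle h\rangle$-orbits. The pieces may overlap in $R$ in an arbitrary way, which does not affect what follows.

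Let $f\in\End(T)$ and let $f_n\colon Z_n\to Z_n$ be its component. The subspace $X_n\oplus X_{n+1}\oplus Z_n$ is a submodule of $T$, the projection $T\to Z_n$ is a morphism, and $\Hom(X_n\oplus X_{n+1},Z_n)=0$. Hence $f_n\in\End(Z_n)$.

On the other hand $x_{n\pm1}\notin S_n$, so the cocycles with values in $X_{n\pm1}$ vanish on $S_n$. Hence $J_n$ is a summand of $T|_{S_n}$, along the given decomposition into vector spaces. The component of $f$ on $J_n$ is therefore an endomorphism of $J_n$. The map that it induces on $J_n^{x_n}$ has the same component on $U_n$ as $f_{n-1}$, and the same component on $U'_n$ as $f_n$. Since the decompositions are adapted,
\[
c(f_{n-1})=c(f_n)\qquad\text{for all }n .
\]

Suppose that $T$ is a direct sum of finite modules. Let $f$ be the projection onto the sum of those which meet $\supp Z_0$. Then $c(f_0)=1$, whereas $f_n=0$ for large $n$, a contradiction. So $T$ has an infinite indecomposable summand $B$.

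The support of $B$ meets some $\langle h\rangle$-orbit in an infinite set. Thus infinitely many of the translates ${}^{h^i}B$ are non zero at one and the same vertex. They are all isomorphic to summands of $T$, so two of them are isomorphic, and the stabilizer $C$ of $B$ contains some $h^j$ with $j>0$. Now $C$ acts freely on $\supp B$, where $\langle h^j\rangle$ has finitely many orbits. So $\langle h^j\rangle$ has finite index in $C$. Being torsion-free, $C$ is infinite cyclic, and $B$ is periodic.
\end{proof}

To apply Lemma~\ref{closing} we need a supply of linked modules. It is provided by the next two lemmas.

\begin{lemma}\label{fork}
Let $B$ be an infinite indecomposable module which is not a ray. Let $Y$ be an infinite indecomposable summand of $B^x$ with $\Ext^1(Y,\Sigma_x)\neq0$. Then $Y$ is linked at $x$ with an infinite indecomposable summand of $B^x$, possibly $Y$ itself.
\end{lemma}

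\begin{proof}
If a complement of $Y$ in $B^x$ has an infinite indecomposable summand, take $J=B$. Otherwise $B^x=Y\oplus E$ with $E$ finite, by Lemma~\ref{local}~c). We show that $Y$ is then linked with itself.

\smallskip
\emph{Step 1. For every ball $S\supseteq N_1(x)$ there are a socle vertex $y\notin S$ of $Y$ and an infinite indecomposable summand $Y'$ of $Y^y$ such that the projection $Y\to Y'$ is bijective on $S$.}

For some $p$, the module $B$ has infinitely many $p$-shallow vertices. Let $y$ be one of them, very far from $x$. Then $y$ is a socle vertex of $Y$, and $(B^y)^x=(B^x)^y=Y^y\oplus E$. By Lemma~\ref{approx}~b), a single indecomposable summand $Y'$ of $Y^y$ is non zero on $S$. The idempotent of $(B^y)^x$ with image $Y'\oplus E$ is the identity on $N_1(x)$. It therefore lifts to an idempotent of $B^y$, equal to the identity at $x$. If $Y'$ were finite, $B^y$ would have a finite summand which is non zero on $N_1(x)$. This is impossible since $y$ is $p$-shallow and far from $x$.

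\smallskip
\emph{Step 2. Three modifications of $Y$.}

The space $\Ext^1(Y,\Sigma_x)$ is a non zero finite dimensional $\End(Y)$-module. So it contains some $\eta\neq0$ with $\eta f=c(f)\eta$ for all $f\in\End(Y)$. Write $N_\rho$ for $N_\rho(x)$. Choose $\rho_0$ such that Lemma~\ref{approx}~a) holds for $N_2\subseteq N_{\rho_0}$. For $i=1,2,3$ in turn:
\begin{enumerate}
\item[.] choose $y_i$ and $Y_i$ by Step 1, with $S=N_{\rho_{i-1}+2}$,
\item[.] choose $\rho_i\geqslant\rho_{i-1}+2$ such that Lemma~\ref{approx}~a) holds for $Y$ and $N_2\cup\{y_i\}\subseteq N_{\rho_i}$,
\item[.] let $H_i\subseteq Y_i$ be generated by the $Y_i(z)$, $z\in N_{\rho_i}$.
\end{enumerate}
Put $H_4=Y$. For $i\leqslant 3$, the module $H_i$ agrees with $Y_i$ on $N_{\rho_i}$ and vanishes outside $N_{\rho_i+1}$. For $0\leqslant i<j$, the module $H_j$ agrees with $Y$ on $N_{\rho_i+2}$. In particular $\eta$ defines a class in each $\Ext^1(H_j,\Sigma_x)$. Any morphism $f$ between two of the $H_j$ agrees on $N_2$ with an endomorphism of $Y$. If $c(f)$ denotes the scalar of the latter, then $\eta f=c(f)\eta$.

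We claim that $c(f)=0$ when the two indices are distinct. Let $i<j$. First let $f\colon H_i\to H_j$. On $N_{\rho_i}$ we may compose $f$ with the projection $Y\to Y_i$. We get an endomorphism of $Y|_{N_{\rho_i}}$ which kills $t_{y_i}Y\neq0$. By the choice of $\rho_i$, we have $c(f)=0$.

Next let $f\colon H_j\to H_i$. Since $H_j$ agrees with $Y$ on $N_{\rho_i+2}$, it defines a morphism $Y\to H_i\subseteq Y_i$. This morphism factors through $Y^{y_i}$. Restricting it to $Y_i$ gives an endomorphism of $Y_i$ which has finite image and agrees with $f$ on $N_2$. As $Y_i$ is infinite and indecomposable, this endomorphism is nilpotent at each vertex. So again $c(f)=0$.

\smallskip
\emph{Step 3.} Let $J$ be the extension of $Y^2\oplus H_1\oplus H_2\oplus H_3$ by $\Sigma_x^2$ with class $P\eta$, where
\[
P=\begin{pmatrix}1&0&1&0&1\\0&1&0&1&1\end{pmatrix}.
\]
Then $t_xJ=\Sigma_x^2$. Let $J_0$ be an indecomposable summand of $J$ with $t_xJ_0\neq0$, and let $e$ be an idempotent with image $J_0$. It induces a non zero idempotent $2\times2$ matrix $e_0$ on $\Sigma_x^2$ and an endomorphism $\bar e$ of $J^x$. Let $Q$ be the $5\times5$ matrix of the scalars of the components of $\bar e$. We have $e_0P=PQ$, and by Step 2 the matrix $Q$ is block diagonal with blocks of sizes $2,1,1,1$. Hence $e_0$ is the first block of $Q$, and it preserves three distinct lines. So $e_0=1$, and the component $Y^2\to Y^2$ of $\bar e$ is invertible. It factors through $J_0^x$, so $Y^2$ is a summand of $J_0^x$.
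\end{proof}

\begin{lemma}\label{conj}
Let $Y$ be indecomposable with $t_xY=0$, and let $0\neq\eta\in\Ext^1(Y,\Sigma_x)$. Let $\sigma\in\Aut(K/k_0)$ be such that $\sigma^2$ fixes the matrices of $Y$ and of a cocycle representing $\eta$. Then $\sigma Y$ is isomorphic to $Y$ or linked with $Y$ at $x$.
\end{lemma}

\begin{proof}
Assume $\sigma Y\not\simeq Y$. Suppose that $(\sigma\eta)f=\eta$ for some $f\colon Y\to\sigma Y$. Applying $\sigma$ gives $\eta(\sigma f)=\sigma\eta$, hence $\eta\,(1-(\sigma f)f)=0$. So $1-(\sigma f)f$ is not invertible, and $(\sigma f)f$ is invertible. This is a contradiction. Symmetrically, $\sigma\eta$ is not a pull-back of $\eta$.

Let $J$ be the extension of $Y\oplus\sigma Y$ by $\Sigma_x$ with class $(\eta,\sigma\eta)$. Let $J_0$ be an indecomposable summand containing $t_xJ=\Sigma_x$. An idempotent with image $J_0$ induces a matrix $(e_{ij})$ on $Y\oplus\sigma Y$, with $\eta(1-e_{11})=(\sigma\eta)e_{21}$. Hence $1-e_{11}$ is not invertible, so $e_{11}$ is invertible and $Y$ is a summand of $J_0^x$. The same holds for $\sigma Y$. These two modules are not isomorphic, so their sum is a summand of $J_0^x$.
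\end{proof}

\section{Proof of Theorem \ref{THM}}

Assume that b) fails for some width $w$. We shall construct a periodic module. Extend the scalars to an uncountable algebraically closed field $K\supseteq k$. Finite indecomposable modules remain indecomposable, so b) still fails for $w$.

Let $\Omega$ be the set of the modules $M$ with $M(z)=K^{d_z}$ and $d_z\leqslant w$ for all $z$. A subset of $\Omega$ is \textbf{basic} if it is defined by a condition on the restriction to a finite set of vertices which, for each dimension vector, is constructible over $k_0$. By Chevalley's theorem, any first order condition on finitely many matrices is constructible.

The basic sets form a countable Boolean algebra. Its Stone space $\mathcal X$ is compact and metrizable, and $G$ acts on it. A point of $\mathcal X$ amounts to a dimension vector together with a prime ideal of a countably generated $k_0$-algebra. Since $K$ has uncountable transcendence degree over $k_0$, we may identify $\mathcal X$ with $\Omega/\Aut(K/k_0)$.

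\begin{definition}\label{chart}
Let $x\in D$ and $r\geqslant2$. A module on $N_r(x)$ is \textbf{extendable} if it is an indecomposable summand of $Y|_{N_r(x)}$ for some infinite indecomposable $Y$ of width at most $w$ with $t_xY=0$.

Let $\mathcal L$ be a finite set of extendable modules on $N_r(x)$. A module $M$ is \textbf{$\mathcal L$-regular} if every indecomposable summand $U$ of $M^x|_{N_r(x)}$ with $\Ext^1(U,\Sigma_x)\neq0$ either vanishes outside $N_{r-1}(x)$ or is linked at $x$ with a member of $\mathcal L$.

A \textbf{chart} at $x$ is a basic set all of whose members are $\mathcal L$-regular, for one and the same pair $(r,\mathcal L)$.
\end{definition}

We fix such a pair for each chart. Regularity depends only on $M|_{N_r(x)}$.

\begin{proposition}\label{cover}
If no summand of $M\in\Omega$ is a ray, then for every $x\in D$ the module $M$ belongs to a chart at $x$.
\end{proposition}

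\begin{proof}
Decompose $M$ into indecomposables $B$, and then decompose each $B^x$. Let $Y_1,\ldots,Y_s$ be the infinite summands so obtained for which $\Ext^1(Y_i,\Sigma_x)\neq0$. Choose a non zero class $\eta_i$ in each of these spaces. Let $L\supseteq k_0$ be a countable algebraically closed subfield of $K$ over which $M$, the $Y_i$, the $\eta_i$ and all the $Y_i[r]$ are defined.

The field $K$ contains a copy $L'$ of $L$ which is algebraically independent from $L$ over $k_0$. Since $k_0$ is algebraically closed, $L$ and $L'$ are linearly disjoint. The exchange of the two copies therefore extends to some $\sigma\in\Aut(K/k_0)$, with $\sigma L=L'$ and $\sigma^2|_L=1$.

Each $\sigma Y_i$ is linked with one of the $Y_j$. This follows from Lemma~\ref{conj} if $\sigma Y_i\not\simeq Y_i$, and from Lemmas~\ref{fork} and~\ref{local}~c) otherwise. Now take $r$ large and put $\mathcal L=\{Y_1[r],\ldots,Y_s[r]\}$. An indecomposable summand $U$ of $(\sigma M)^x|_{N_r(x)}$ with $\Ext^1(U,\Sigma_x)\neq0$ is isomorphic either to some $\sigma Y_i[r]$ or to one of finitely many finite summands of $(\sigma M)^x$. The latter lie inside $N_{r-1}(x)$. By Lemma~\ref{local}~d), the module $\sigma M$ is $\mathcal L$-regular.

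Let $V$ be the smallest closed subvariety defined over $k_0$ which contains the point $M|_{N_r(x)}$. It is irreducible, and $\sigma M|_{N_r(x)}$ is a generic point of $V$ over $L$. If we bound the dimension of the linking modules, $\mathcal L$-regularity becomes a constructible condition over $L$. For a large bound it holds at this generic point, hence on a non empty open subset $O$ of $V$.

The union $O^*$ of the conjugates of $O$ under $\Aut(K/k_0)$ is open and invariant. It is thus defined over $k_0$, and so it contains $M|_{N_r(x)}$. Since $V$ is noetherian, $O^*=\tau_1O\cup\cdots\cup\tau_qO$ for some $\tau_1,\dots,\tau_q$. Every point of $O^*$ is regular for the finite set $\tau_1\mathcal L\cup\cdots\cup\tau_q\mathcal L$, whose members are extendable. So $O^*$ defines the required chart.
\end{proof}

Given a family of charts, call a vertex $gx$ (with $g\in G$ and $x\in D$) \textbf{regular} for $M\in\Omega$ if ${}^{g^{-1}}M$ lies in a chart at $x$ belonging to the family. The next proposition rests on the fact that rays are negligible among the limits of finite modules.

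\begin{proposition}\label{atlas}
There is a finite family of charts such that, for every non zero finite module $M\in\Omega$, more than half of the socle vertices of $M$ are regular.
\end{proposition}

\begin{proof}
Enumerate the charts. For $x\in D$, let $I_n(x)$ be the basic set of the modules with $t_xM\neq0$ which lie in no chart at $x$ among the first $n$ charts. Suppose that the proposition is false. Then for each $n$ there is a non zero finite module $M_n$ at least half of whose socle vertices are not regular for the first $n$ charts. For a basic set $W$ not containing the zero module, put
\[
\nu_n(W)=\frac{|\{g\in G:{}^gM_n\in W\}|}{|\supp M_n|}.
\]
If $W$ is defined by a condition on the finite set $S$, its members are non zero on $S$, so $\nu_n(W)\leqslant|S|$. Along a subsequence, $\nu_n(W)$ converges for every $W$. The limit is finitely additive on the compact open subsets of $\mathcal X\setminus\{0\}$, hence countably additive on them. It extends to a $G$-invariant $\sigma$-finite Borel measure $\nu$, which we complete. We have
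\begin{equation}\label{mass}
\sum_{x\in D}\nu\{M:M(x)\neq0\}=1,\qquad\qquad \sum_{x\in D}\nu\Big(\bigcap_nI_n(x)\Big)\geqslant\frac1{2b}.
\end{equation}
Indeed, the $I_n(x)$ decrease, and $\sum_x\nu_n(I_n(x))\geqslant1/(2b)$ because $M_n$ has at least $|\supp M_n|/b$ socle vertices. By Proposition~\ref{cover}, every module in $\bigcap_nI_n(x)$ has a ray as a summand. It remains to show that such modules form a null set.

Fix integers $p$ and $q$. For vertices $y$ and $z$, let $E(y,z)\subseteq\mathcal X$ be the set of the modules having an infinite indecomposable summand $B$ such that $B(z)\neq0$, the vertex $y$ is $p$-shallow in $B$, and $B$ has at most $q$ vertices which are $p$-shallow.

This set is measurable. To see it, form the Stone space of the pairs $(M,e)$ with $e$ an idempotent endomorphism of $M$, in the same way as $\mathcal X$, and let $B$ be the image of $e$. The module $B$ is indecomposable if and only if it is non zero and, for each finite $S$, there is a finite $S^+\supseteq S$ such that every idempotent of $B|_{S^+}$ is $0$ or $1$ on $S$. This is a Borel condition. By Lemma~\ref{local}~a), the existence of a finite summand of $B^y$ which is non zero at a given vertex is an open condition. So all the conditions imposed on $B$ are Borel. Thus $E(y,z)$ is a continuous image of a Borel set, and it is measurable by Lusin's theorem \cite[21.10]{Ke}.

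Fix $z$. A module of $\Omega$ has, up to isomorphism, at most $w$ indecomposable summands which are non zero at $z$. It therefore belongs to $E(y,z)$ for at most $wq$ vertices $y$. We now sum $\nu(E(y,z))$ over the $G$-orbits of pairs $(y,z)$ in two ways, and use \eqref{mass}:
\[
\sum_{y\in D}\sum_z\nu(E(y,z))=\sum_{z\in D}\sum_y\nu(E(y,z))\leqslant wq .
\]
But a module in $E(y,y)$ belongs to $E(y,z)$ for infinitely many $z$. Hence $\nu(E(y,y))=0$ for every $y$.

Finally, a ray has a socle vertex $y$, which is $p$-shallow for some $p$ by Lemma~\ref{local}~c). So every module having a ray as a summand lies in $E(y,y)$ for some triple $(p,q,y)$. These modules form a null set, contradicting \eqref{mass}.
\end{proof}

From now on we fix a finite family of charts as in Proposition~\ref{atlas}.

\begin{definition}
Let $\Gamma$ be the following finite quiver:
\begin{enumerate}
\item[.] its vertices are the germs $(x,N_r(x),U)$, where $(r,\mathcal L)$ is the pair attached to a chart at $x$ in the family and $U\in\mathcal L$,
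\item[.] there is an arrow $\ell\to\ell'$ if infinitely many $g\in G$ occur as shifts of segments from $\ell$ to $\ell'$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{nosink}
The quiver $\Gamma$ is not empty and has no sink.
\end{proposition}

\begin{proof}
Let $M\in\Omega$ be finite and indecomposable. Let $y=gx$ be a regular socle vertex of $M$, for a chart with pair $(r,\mathcal L)$. Let $Z$ be an indecomposable summand of $M^y$ whose support is not contained in $N_r(y)$. By Lemma~\ref{local}~b) and~c), some indecomposable summand $U$ of $Z|_{N_r(y)}$ satisfies $\Ext^1(U,\Sigma_y)\neq0$. By Lemma~\ref{local}~a), this summand does not vanish outside $N_{r-1}(y)$. Regularity then gives the following.
\begin{equation}\label{arrive}
\text{The summand $U$ of $Z|_{N_r(y)}$ is linked at $y$ with ${}^gU'$ for some $U'\in\mathcal L$.}
\end{equation}

Since b) fails, $M$ can be taken as large as we wish. The module $M^y$ has dimension at least $\dim M-w$, and it is a sum of at most $wb$ indecomposables. For large $M$, one of them fits in none of the balls of the charts. So \eqref{arrive} applies, and $\Gamma$ has a vertex.

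Let $\ell$ be a vertex of $\Gamma$. Then $U_\ell$ is a summand of $Y|_{S_\ell}$, where $Y$ is infinite, indecomposable, of width at most $w$, and $t_{x_\ell}Y=0$. By Lemma~\ref{approx}, there are finite indecomposable modules $M\in\Omega$ which agree with $Y$ on $S_\ell$ and have arbitrarily large support. By Proposition~\ref{atlas}, they have regular socle vertices $y=gx$ arbitrarily far from $x_\ell$.

For such a $y$, with $N_r(y)$ disjoint from $S_\ell$, the module $M^y$ still agrees with $Y$ on $S_\ell$. Choose an indecomposable summand $Z$ of $M^y$ such that $U_\ell$ is a summand of $Z|_{S_\ell}$. Neither $x_\ell$ nor $y$ is a socle vertex of $Z$. By \eqref{arrive}, $Z$ is a segment with shift $g$ from $\ell$ to some vertex $\ell'$ of $\Gamma$. Infinitely many $g$ arise in this way and $\Gamma$ is finite, so some arrow starts at $\ell$.
\end{proof}

We can now conclude. By Proposition~\ref{nosink}, $\Gamma$ has an oriented cycle $\ell_0\to\cdots\to\ell_m=\ell_0$. Choose a segment along each of its arrows, with shifts $g_1,\ldots,g_m$. There are infinitely many choices for $g_m$, so we may assume that $g_1\cdots g_m\neq1$.

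These germs, segments and linking modules involve finitely many matrices. Once the balls, the shifts and the dimension vectors are fixed, the conditions defining a cycle of segments are constructible over $k_0$. They have a solution over $K$, hence also over $k$. Lemma~\ref{closing}, applied over $k$, gives a periodic module. This proves d)~$\Rightarrow$~b).

The implication b)~$\Rightarrow$~c) follows from the last assertion of Lemma~\ref{approx}. Lemma~\ref{easy} gives c)~$\Rightarrow$~a), a)~$\Rightarrow$~d) and the family $(N_\mu)$. This proves Theorem~\ref{THM}.

If the conditions of the theorem hold, Lemma~\ref{easy}~a) applies to every cyclic subgroup. If they fail, Lemma~\ref{easy}~b) gives a cyclic subgroup whose push-down functor is not dense. This proves Corollary~\ref{COR}. \qed

\begin{remark}
Theorem~\ref{THM} does not follow from the pigeonhole principle, even for $G=\mathbb Z$, because the local shape of a module may depend on a parameter which never takes the same value twice. Its analogue for finitely presented algebras is in fact false. Take the enveloping algebra of $\mathfrak{sl}_2(\mathbb C)$, graded by the roots. All its finite dimensional modules are gradable, and yet its simple modules have width one and unbounded dimension. In the proof above, such parameters are handled by Lemma~\ref{conj}. The finite dimension of $A$ guarantees a socle vertex next to each vertex of the support.
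\end{remark}

\begin{remark}
Suppose that the finite indecomposable $R$-modules have bounded width. Then, by Theorem~\ref{THM}, $F_\lambda$ is dense if and only if $R$ is locally support-finite. This is the case when $R$ is an increasing union of finite convex representation-directed subcategories, since the width is then at most $6$ (see \cite{Ri}). If such an $R$ is not locally representation-finite, we obtain a one-parameter family of indecomposable $A$-modules. This recovers a step in the proof of the second Brauer--Thrall conjecture (see \cite{Bo}) without any classification of sincere algebras.
\end{remark}

\begin{remark}\label{open}
By Theorem~\ref{THM}, the full converse to the theorem of \cite{DLS} is equivalent to the following statement on finite $R$-modules: if the indecomposable ones have supports of unbounded size, then so do those of some fixed width. We have not proved this. Condition b) shows that in any counterexample the width of the indecomposable modules must tend to infinity with the size of their support.
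\end{remark}

\end{document}
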